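\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\title{Learnable Peer Influence in Sparse, Homophilous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When peer influence is estimated from an observed network, the usual remedy for latent homophily is to estimate the nodes' latent positions and adjust for them. This requires degrees that grow with the network. We show that influence can be separated from homophily at bounded expected degree, using one network and two waves of behavior, with no instruments and no parametric model for ties or outcomes. The nodes are modeled as a Poisson process with an auxiliary dimension. Extrapolating along that dimension reproduces, in expectation, a matching procedure that could only be carried out in a much denser network. The resulting estimator is uniformly consistent. We show that its rate cannot be better than polylogarithmic, and that consistency can fail if some ties are certain. We also give a consistent estimator for arbitrary sparse graphon models of bounded expected degree.
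\end{abstract}

\section{Introduction}

People who are tied in a social network tend to behave alike. One explanation is \emph{influence}, or contagion: a person's behavior changes that of their friends. Another is \emph{homophily}: similar people become friends, and would have behaved alike in any case. Telling the two apart is a long-standing problem in sociology, economics and public health \cite{Manski,CF}.

The hard case is that of unobserved traits. Shalizi and Thomas \cite{ST} showed that the causal diagram for latent homophily does not identify influence nonparametrically. McFowland and Shalizi \cite{MS} found a way forward. If the network follows a latent position model (LPM) whose positions can be estimated consistently, then adjusting for the estimates removes the bias in a linear model. But a position can be estimated consistently only if the node has many ties. When degrees are bounded, each node's traits remain uncertain however large the network becomes. This leaves three questions.
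\begin{enumerate}
\item Can influence be learned from a network of bounded expected degree?
\item Can it be learned without a parametric model for ties or behavior?
\item How large must the network be?
\end{enumerate}

In this article we answer the first two questions affirmatively. For polynomially regular models, we answer the third up to a constant in the exponent: accuracy $\epsilon$ takes $\exp(\epsilon^{-\Theta(1)})$ nodes in the worst case.

Our starting point is the sparse LPM of Spencer and Shalizi \cite{SS}. Their nodes form a Poisson process on the product of a latent space and an \emph{auxiliary dimension}, which determines when a node is seen but has no effect on its ties. Raising the observation window in the auxiliary direction gives a denser network with the same link function, and in dense enough windows the latent structure is learnable. We observe only a short window. However, the expectation of a local statistic in a tall window can be estimated without bias from the short one. We therefore design weights that remove the confounding in a tall window, and then estimate the expectation of those weights. No position is ever estimated in the observed network.

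Section~\ref{sec:back} defines the model and the causal effect. Section~\ref{sec:frame} constructs the estimator. Section~\ref{sec:learn} reviews related work and states our upper and lower bounds. Section~\ref{sec:comp} treats sparse graphons and discusses limitations. The proofs are collected in Appendix~\ref{app}.

\section{BACKGROUND}\label{sec:back}

\subsection{Poisson Latent Position Networks}

Let $(S,\mu)$ be a standard Borel measure space with $\mu(S)=n$, and let $W:S\times S\to[0,1]$ be symmetric and measurable. The nodes are the points $(Z_i,r_i)$ of a Poisson process on $S\times\mathbb{R}_+$ with intensity $\mu(dz)\,dr$. Given the points, the ties $A_{ij}=A_{ji}$, $i\ne j$, are independent Bernoulli variables with means $W(Z_i,Z_j)$.

The observed network consists of the nodes in the window $S\times[0,1]$. It has $n$ nodes on average, and a node at $x$ has expected degree
\[
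\deg(x)=\int W(x,y)\,\mu(dy).
\]
Observing the taller window $S\times[0,M]$ would amount to replacing $\mu$ by $M\mu$. The sparsest rectangular LPMs of \cite{SS} arise when $S$ is a growing cube in $\mathbb{R}^d$, $\mu$ is a multiple of Lebesgue measure, and $W(x,y)=K(\|x-y\|)$.

\subsection{Homophily and Influence}

We use the two-wave causal structure of \cite{ST}. In the first wave, node $i$ has behavior $T_i\in\{0,1\}$. Given the positions, the $T_i$ are independent of each other and of the ties, with $\PP(T_i=t\mid Z_i)=\pi_t(Z_i)$. Let $N_i^t$ be the number of neighbors of $i$ with behavior $t$. The second-wave outcome is
\begin{equation}\label{eq:Y}
Y_i=f(Z_i,T_i,U_i,N_i^0,N_i^1)\in[0,1],
\end{equation}
where the $U_i$ are independent uniform noise variables. The functions $\pi_t$ and $f$ need only be measurable. Thus $Z_i$ may affect ties, behavior, outcome and susceptibility to influence in arbitrary ways.

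The data are $(A,T,Y)$. The positions and $S,\mu,W,\pi_t,f$ are all unknown, and all may change with $n$.

For a tie $(i,j)$, let $Y_i^{j\leftarrow t}$ be the value of \eqref{eq:Y} when $T_j$ is set to $t$. Summing over ordered pairs of distinct nodes, put
\[
m_t=\E\sum_{i,j}A_{ij}Y_i^{j\leftarrow t},\qquad e(n)=\E\sum_{i,j}A_{ij},\qquad
\theta=\frac{m_1-m_0}{e(n)}.
\]
The \emph{peer effect} $\theta$ is the average effect on a node of changing one friend's behavior. It is the per-tie version of the average indirect effect of \cite{HLW}.

Let $F_t(x)$ be the expected outcome of a node at $x$ that is given one additional neighbor with behavior $t$. The Mecke equation (\S\ref{app:tools}) gives
\begin{equation}\label{eq:mt}
m_t=\int F_t(x)\deg(x)\,\mu(dx).
\end{equation}
The naive statistic $\sum_{i,j}A_{ij}Y_i\I\{T_j=t\}$ has an expectation of the same form, with $\int W(x,y)\pi_t(y)\mu(dy)$ in place of $\deg(x)$. So friends of adopters and friends of non-adopters have different distributions of positions. This is the confounding we must remove.

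\section{NEW FRAMEWORK}\label{sec:frame}

The estimator has two tuning parameters, an integer window height $M\ge2$ and a tolerance $\tau>0$. We put $L=M^9$. We also give each node an independent \emph{priority}, uniform on $[0,1]$.

\subsection{Matching in a Tall Window}

Let $H$ be a finite graph whose nodes carry behaviors and priorities. Write $c(u,w)$ for the number of common neighbors of $u$ and $w$. Every node is a \emph{twin} of itself. Distinct nodes $u,w$ are twins if
\[
c(u,w)\ge1\quad\text{and}\quad |c(u,l)-c(w,l)|\le\tau M\ \text{ for all } l\notin\{u,w\}.
\]
The \emph{leader} of a node is its twin of smallest priority. Nodes with the same leader form a \emph{stratum}. If $\Gamma$ is the stratum containing $j$, define
\[
g_t(j;H)=\frac{|\Gamma|}{|\{u\in\Gamma:T_u=t\}|}\quad\text{if }T_j=t,
\qquad g_t(j;H)=0\quad\text{otherwise}.
\]
In a window of height $M$, twins have nearly the same link probabilities, so $g_t$ acts as an inverse propensity weight.

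The weight is local. Members of $j$'s stratum are within graph distance $4$ of $j$. Their twins are within distance $6$, and the twin tests involve nodes within distance $8$. Hence $g_t(j;H)$ is unchanged when $H$ is replaced by the ball of radius $8$ around $j$.

\subsection{Extrapolating the Window}

Fix an observed tie $(i,j)$. Let $V_i$ be the set of nodes other than $i$ that are \emph{not} adjacent to $i$. These nodes have no effect on $Y_i$. Given $Z_i=x$, they form a Poisson process with intensity
\[
\nu_x(dz)=(1-W(x,z))\,\mu(dz).
\]
Call a set $B$ \emph{admissible} if $j\in B\subseteq V_i\cup\{j\}$, $|B|\le L$, and every node of $B$ is within distance $8$ of $j$ in the graph induced on $B$. Let $B^\circ$ consist of those within distance $7$. Let $\partial_i(B)$ count the nodes of $V_i\setminus B$ adjacent to $B^\circ$. Define
\begin{equation}\label{eq:ghat}
\hat g^t_{ij}=\sum_{B\text{ admissible}}g_t(j;B)\,M^{|B|-1}(1-M)^{\partial_i(B)},
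\qquad
\hat m_t=\sum_{i,j}A_{ij}Y_i\,\hat g^t_{ij}.
\end{equation}
Our estimator $\hat\theta$ is $(\hat m_1-\hat m_0)/\sum_{i,j}A_{ij}$, truncated to $[-1,1]$, with $0/0=0$.

To see what \eqref{eq:ghat} estimates, let $H_{x,y}$ be the network with intensity $M\nu_x$ and one extra node $j$ at $y$. Put
\begin{align*}
\gamma_t(x,y)&=\E\big[g_t(j;H_{x,y})\,\I\{\text{the ball of radius $8$ around $j$ has at most $L$ nodes}\}\big],\\
b_t(x)&=\int W(x,y)\gamma_t(x,y)\,\mu(dy).
\end{align*}

\begin{prop}\label{prop:extra}
For a tie $(i,j)$ with positions $(x,y)$, the weight $\hat g^t_{ij}$ has expectation $\gamma_t(x,y)$. Moreover,
\[
\E\hat m_t=\int F_t(x)\,b_t(x)\,\mu(dx).
\]
\end{prop}
\begin{proof}See \S\ref{app:extra}.\end{proof}

Thus the weights behave on average as if the network were $M$ times as dense, while the outcomes remain those of the sparse network. By \eqref{eq:mt}, the bias is small whenever $b_t$ is close to $\deg$.

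\section{LEARNABILITY}\label{sec:learn}

\subsection{Preliminaries}

A quantity is \emph{learnable} over a class of models if some estimator has expected absolute error tending to zero as $n\to\infty$, uniformly over the class.

We compare positions through their link probabilities, using the pseudometric
\[
\rho(y,y')=\sup_x|W(x,y)-W(x,y')|,
\]
which we assume to be measurable. Fix $D\ge1$, $\eta\in(0,1/2]$, and functions $v:(0,1]\to(0,1]$ and $\omega:(0,1]\to\mathbb{R}_+$ with $\omega(\epsilon)\to0$ as $\epsilon\to0$. A model is \emph{regular} if it meets the following criteria.
\begin{enumerate}
\item Degrees are bounded: $\deg(x)\le D$ for all $x$, and $e(n)\ge n/D$.
\item No behavior is certain: $\pi_0,\pi_1\ge\eta$.
\item No tie is certain: $W\le1-\eta$.
\item For all $x\in S$ and $\epsilon\in(0,1]$,
\[
\mu\{y:\rho(x,y)\le\epsilon\}\ge v(\epsilon),\qquad
\int\min\{W(x,y),\epsilon\}\,\mu(dy)\le\omega(\epsilon).
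\]
\end{enumerate}
Criterion 2 is the usual overlap condition. Criterion 3 is also imposed in \cite{SS}. Criterion 4 says that every position has a set of similar positions of positive measure, and that very unlikely ties make up little of a node's degree. The class is \emph{polynomially regular} if $v$ and $\omega$ are constant multiples of powers of $\epsilon$.

Traits that affect behavior but not ties may be appended to $Z_i$, since they do not change $\rho$. In particular, we do not assume that $\pi_t$ or $f$ is determined by a node's link probabilities.

\subsection{Related Work on Learnability}

The closest earlier result is that of McFowland and Shalizi \cite{MS}, described in the introduction. Auerbach \cite{Auerbach} and Johnsson and Moon \cite{JM} control nonparametrically for the traits that drive tie formation, in dense networks with partially linear outcomes. Hayes and Levin \cite{HL} estimate linear peer effects in low-rank networks. Li and Lunde \cite{LL} study inference for network autoregressions on graphons with logarithmic degrees.

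Methods that do not rely on growing degrees bring in other information. Goldsmith-Pinkham and Imbens \cite{GI} use a parametric joint model of ties and outcomes. Jochmans \cite{Jochmans} builds instruments from exogenous covariates in a linear model. Egami and Tchetgen Tchetgen \cite{ET} assume negative controls and the existence of a confounding bridge function. Ver Steeg and Galstyan \cite{VG} obtain bounds from longer sequences of behavior. For one network and two waves, Clark \cite{Clark} gives sensitivity bounds. We know of no earlier consistency result for the model \eqref{eq:Y} at bounded degree.

Several of our tools are borrowed. The alternating factors in \eqref{eq:ghat} are a network form of the extrapolation of Good and Toulmin \cite{GT}; see \cite{KW} for related estimators under graph sampling. Comparing nodes by their common neighbors follows \cite{ZLZ,Auerbach}, and the leader partition follows \cite{CKR}. Using non-neighbors as proxies is in the spirit of \cite{ET}. Our lower bound uses moment matching, as in \cite{CL}.

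\subsection{Learnability Results}

Given $\epsilon\in(0,1]$, we take
\begin{equation}\label{eq:tune}
\tau=\frac{\eta\epsilon^2v(\epsilon)}{5},\qquad
\delta=\frac{\tau}{4D},\qquad
M=\big\lceil\max\{\tau^{-4},v(\delta)^{-4}\}\big\rceil .
\end{equation}
Throughout, $C$ is a constant that depends only on $D$ and $\eta$ and may change from line to line. Two lemmas control the bias and the variance.

\begin{lemma}\label{lem:bias}
In a regular model, $|b_t(x)-\deg(x)|\le C(\epsilon+\omega(\epsilon))$ for all $x\in S$ and $t\in\{0,1\}$.
\end{lemma}
\begin{proof}See \S\ref{app:bias}.\end{proof}

\begin{lemma}\label{lem:var}
Under criterion 1, $\Var(\hat m_t)\le n\exp(CM^{11})$.
\end{lemma}
\begin{proof}See \S\ref{app:var}.\end{proof}

Together they give our main result.

\begin{theorem}\label{thm:main}
In every regular model,
\[
\E|\hat\theta-\theta|\le C(\epsilon+\omega(\epsilon))+n^{-1/2}\exp(CM^{11}).
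\]
Hence the peer effect is learnable over every regular class. Over a polynomially regular class, it can be estimated with error $O((\log n)^{-a})$ for some $a>0$.
\end{theorem}
\begin{proof}See \S\ref{app:main}.\end{proof}

\begin{cor}\label{cor:lpm}
Let $S$ be a cube in $\mathbb{R}^d$, and let $\mu$ have a density between two fixed positive constants. Let $W(x,y)=K(\|x-y\|)$, where $K$ is continuous and non-increasing, $0<K(0)<1$, and $\int_0^\infty u^{d-1}K(u)\,du<\infty$. Then $\theta$ is learnable, uniformly over all $f$ and all $\pi_t$ satisfying criterion 2. If $K$ is Lipschitz and $K(u)=O(u^{-q})$ for some $q>d$, the error is $O((\log n)^{-a})$ for some $a>0$.
\end{cor}
\begin{proof}See \S\ref{app:main}.\end{proof}

The method also handles interventions on all of a node's friends at once. For $0\le s\le k$, let
\[
\chi_{k,s}=\frac1n\,\E\sum_i\I\{N_i^0+N_i^1=k\}\,f(Z_i,T_i,U_i,k-s,s).
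\]
Up to normalization, this is the mean outcome of nodes with $k$ friends when exactly $s$ of those friends are made to adopt.

\begin{cor}\label{cor:dose}
Over every regular class, each $\chi_{k,s}$ is learnable. So is $\sum_k(\chi_{k,k}-\chi_{k,0})$, the average effect of having all friends adopt rather than none.
\end{cor}
\begin{proof}See \S\ref{app:dose}.\end{proof}

The slow rate in Theorem~\ref{thm:main} is a property of the problem.

\begin{theorem}\label{thm:lower}
Consider the polynomially regular class with $D=2$, $\eta=1/4$, $v\equiv1/2$ and $\omega(\epsilon)=\epsilon$. There is $c>0$ such that, for all large even $n$, every estimator of $\theta$ has expected absolute error at least $c(\log\log n/\log n)^2$ in some model of the class.
\end{theorem}
\begin{proof}See \S\ref{app:lower}.\end{proof}

Criterion 3 ensures that the non-neighbors of a node cover every position its friends could occupy. It cannot be dropped.

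\begin{prop}\label{prop:clique}
The peer effect is not learnable over the models satisfying criteria 1, 2 and 4 with $D=1$, $\eta=1/4$, $v\equiv1$ and $\omega(\epsilon)=\epsilon$.
\end{prop}
\begin{proof}See \S\ref{app:clique}.\end{proof}

\section{COMPARISONS AND REMARKS}\label{sec:comp}

\subsection{Sparse Graphon-based Models}

Sparse graphon models \cite{BJR} keep degrees bounded by making every link probability small. They violate criterion 4, and a window of fixed height contains almost no short cycles with which to recognize twins. The same scarcity of cycles permits a different estimator. It combines counts of self-avoiding paths, as in community detection \cite{Massoulie}, with polynomial approximation of an inverse, as in \cite{KV}.

Let $\mathcal{T}_{2k+1}$ be the Chebyshev polynomial of degree $2k+1$. Define $R$ and $c_1,\dots,c_k$ by
\begin{equation}\label{eq:cheb}
R(s^2)=1-\sum_{l=1}^kc_ls^{2l}=\frac{(-1)^kD}{(2k+1)s}\,\mathcal{T}_{2k+1}(s/D).
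\end{equation}
Let $\mathcal{P}^t_l$ be the set of self-avoiding paths $(u_0,\dots,u_{2l+1})$ with $T_{u_1}=T_{u_3}=\dots=T_{u_{2l-1}}=t$. Put
\[
\tilde m_t=\sum_{l=1}^kc_l\sum_{(u_0,\dots,u_{2l+1})\in\mathcal{P}^t_l}Y_{u_0},
\]
and form $\tilde\theta$ from $\tilde m_0,\tilde m_1$ in the same way as $\hat\theta$.

\begin{theorem}\label{thm:graphon}
Suppose that criteria 1 and 2 hold and that $W\le w\le1/2$. Take $k=\lceil c\log(1/w)\rceil$, with $c>0$ small enough in terms of $D$ and $\eta$. Then
\[
\E|\tilde\theta-\theta|\le\frac{C}{\log(1/w)}.
\]
\end{theorem}
\begin{proof}See \S\ref{app:graphon}.\end{proof}

For a bounded graphon scaled to constant degree, $w=O(1/n)$ and the error is $O(1/\log n)$. No smoothness or rank condition is needed. In particular, the theorem covers stochastic block models below the Kesten--Stigum threshold. In the symmetric two-block case, the communities there cannot be recovered better than by chance \cite{MNS}, yet the confounding they cause can still be removed.

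\subsection{Remarks}

Our results do not contradict \cite{ST}. That paper concerns what follows from the causal diagram alone. Like \cite{MS}, we also use the way in which nodes and ties are sampled. We have shown that this information suffices even when it does not reveal the position of any node.

Two causal assumptions are used throughout. First, a friend's traits affect $Y_i$ only through that friend's behavior. Second, first-wave behavior has not itself been shaped by the realized ties. The second assumption is natural when the first wave precedes exposure, and under the null hypothesis of no influence in any wave. It can fail in the middle of a long contagion process.

Theorem~\ref{thm:main} is primarily an identification result. The estimator gives large weight to rare dense patches, so it relies heavily on the Poisson assumption and is not intended for moderate samples. The powers of $\log n$ in Theorems~\ref{thm:main} and \ref{thm:lower} do not match, and faster rates may be possible for a particular link function. Networks that mix transitive ties with a positive fraction of vanishingly unlikely ties are covered by neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:graphon}.

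\appendix
\section{Proofs and Supporting Lemmas}\label{app}

\subsection{Intermediary Results}\label{app:tools}

To \emph{plant} a node at $z$ is to add it to the network, drawing its marks and ties by the usual rules. We use the multivariate Mecke equation \cite{LP,LNS} in the following form. The expected sum of a nonnegative or integrable function over ordered $k$-tuples of distinct nodes equals the integral, against $\mu^{\otimes k}$, of its expectation for $k$ planted nodes.

The next lemma is the Poincar\'e inequality for random connection models \cite{LNS}. The auxiliary dimension gives a short proof.

\begin{lemma}\label{lem:poincare}
Let $G$ be a square-integrable function of the marked network, and let $\Delta_zG$ be its change when a node is planted at $z$. Then $\Var G\le\int\E(\Delta_zG)^2\mu(dz)$.
\end{lemma}
\begin{proof}
Reveal the nodes in order of $r\in[0,1]$, each with its marks and its ties to earlier nodes. The conditional expectations of $G$ form a purely discontinuous martingale, so $\Var G$ is the expected sum of its squared jumps. Later arrivals are independent of the past. Hence the jump caused by an arrival at $z$ is a conditional expectation of $\Delta_zG$. Apply Jensen's inequality and integrate against $\mu(dz)\,dr$.
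\end{proof}

For a connected set $Q$ of nodes, let $N(Q)$ count the nodes outside $Q$ adjacent to $Q$. Let $\mathrm{ex}(Q)$ be the number of ties inside $Q$ minus $(|Q|-1)$.

\begin{lemma}\label{lem:trees}
Suppose that $\deg\le D$ and $W\le w$. Plant a node $u$, and let $Q$ range over the connected sets of size $s$ that contain $u$. For $\zeta\ge1$,
\[
\E\sum_Q\zeta^{N(Q)}\le(eD)^se^{sD\zeta},\qquad
\E\sum_Q4^{\mathrm{ex}(Q)}\le(eD)^s(1+3w)^{s^2}.
\]
\end{lemma}
\begin{proof}
Bound each sum by the sum over pairs consisting of $Q$ and a spanning tree of $Q$. By Cayley's formula and the Mecke equation, the expected number of pairs is at most $s^{s-2}D^{s-1}/(s-1)!\le(eD)^s$. For a planted tree, $N(Q)$ is Poisson with mean at most $sD$. Also, $\mathrm{ex}(Q)$ is a sum of at most $s^2$ independent Bernoulli variables with means at most $w$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Assume criterion 1. For any statistics $m_0',m_1'$, let $\theta'$ be $(m_1'-m_0')/\sum_{i,j}A_{ij}$, truncated to $[-1,1]$. Then
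\[
\E|\theta'-\theta|\le\frac Cn\sum_t\E|m'_t-m_t|+Cn^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\hat e=\sum_{i,j}A_{ij}$. Lemma~\ref{lem:poincare} gives $\Var\hat e\le Cn$, so $\PP(\hat e<e(n)/2)\le C/n$. Off this event, since $|\theta|\le1$,
\[
|\theta'-\theta|\le\frac{2}{e(n)}\Big(\sum_t|m'_t-m_t|+|\hat e-e(n)|\Big).\qedhere
\]
\end{proof}

\subsection{Learnability Proofs}

\subsubsection{Proof of Proposition~\ref{prop:extra}}\label{app:extra}

Plant $i$ at $x$ and $j$ at $y$, joined by a tie. The other nodes split into two independent Poisson processes: the neighbors of $i$, with intensity $W(x,\cdot)\mu$, and $V_i$, with intensity $\nu_x$. All sums below are integrable, being at most exponential in the number of nodes.

Apply the Mecke equation to the sum over $B\setminus\{j\}\subseteq V_i$. For a planted admissible $B$, the count $\partial_i(B)$ is Poisson with mean
\[
\lambda(B)=\int\Big(1-\prod_{u\in B^\circ}(1-W(Z_u,z))\Big)\nu_x(dz).
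\]
So the conditional expectation of $(1-M)^{\partial_i(B)}$ is $e^{-M\lambda(B)}$, and
\begin{equation}\label{eq:series}
\E\hat g^t_{ij}=\sum_{s=0}^{L-1}\frac1{s!}\int
\E\big[\I\{B\text{ admissible}\}\,g_t(j;B)\,e^{-M\lambda(B)}\big]\,(M\nu_x)^{\otimes s}(d\mathbf z),
\end{equation}
where $B$ consists of $j$ and nodes planted at $\mathbf z=(z_1,\dots,z_s)$.

Now consider $H_{x,y}$. A set $B\ni j$ of at most $L$ nodes is the ball of radius $8$ around $j$ exactly when it satisfies the distance condition for admissibility and no outside node is adjacent to $B^\circ$. For planted $B$, the last event has probability $e^{-M\lambda(B)}$. By locality of $g_t$ and the Mecke equation, \eqref{eq:series} equals $\gamma_t(x,y)$.

Finally, $\hat g^t_{ij}$ vanishes unless $T_j=t$. Given $T_j=t$, the outcome $Y_i$ depends only on $T_i$, $U_i$ and the behaviors of the other neighbors of $i$. It is therefore independent of $\hat g^t_{ij}$ and has mean $F_t(x)$. Thus $\E[Y_i\hat g^t_{ij}]=F_t(x)\gamma_t(x,y)$. Integrate against $W(x,y)\mu(dx)\mu(dy)$. \qed

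\subsubsection{Proof of Lemma~\ref{lem:bias}}\label{app:bias}

Fix $x$ and $t$, write $\nu=\nu_x$, and let $H$ be the network with intensity $M\nu$. Criterion 3 gives $\eta\mu\le\nu\le\mu$. For nodes $u,l$, put
\[
W_u=W(x,Z_u),\qquad \kappa(u,l)=\int W(z,Z_u)W(z,Z_l)\,\nu(dz).
\]
Then $\kappa\le D$, and the $\nu$-integral of $\kappa(u,l)$ over $Z_l$ is at most $D^2$. Moving either argument by $\rho$-distance at most $\delta$ changes $\kappa$ by at most $D\delta=\tau/4$.

\medskip\noindent\emph{Step 1: most nodes are good.}
Call a node $u$ \emph{sound} if both of the following hold.
\begin{enumerate}
\item[(a)] $|c(u,l)/M-\kappa(u,l)|\le\tau/4$ for every node $l\ne u$.
\item[(b)] At least two other nodes of priority at most $M^{-1/2}$ lie within $\rho$-distance $\delta$ of $u$.
\end{enumerate}
Call $u$ \emph{good} if every node within graph distance $4$ of it is sound.

Plant $u$ and at most four further nodes, with any ties among them. For one more planted node $l$, or for $l$ among those four, $c(u,l)$ is within $4$ of a Poisson variable with mean $M\kappa(u,l)$. The $24$th central moment of a Poisson variable with mean $\lambda$ is at most $C(\lambda+\lambda^{12})$. By \eqref{eq:tune}, $\tau M/8\ge4$ and $M\tau^2\ge M^{1/2}$. So (a) fails at $l$ with probability at most
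\[
C\kappa(u,l)M^{12}(\tau M)^{-24}\le C\kappa(u,l)M^{-6}.
\]
Summing over $l$ by the Mecke equation, (a) fails with probability at most $CM^{-5}$. The count in (b) dominates a Poisson variable with mean $\eta M^{1/2}v(\delta)\ge\eta M^{1/4}$. Hence (b) also fails with probability at most $CM^{-5}$.

The expected number of self-avoiding paths of length at most $4$ from a planted node is at most $5(MD)^4$. Applying the preceding bounds to their endpoints gives
\begin{equation}\label{eq:good}
\PP(\text{a node planted at }y\text{ is not good})\le C/M\quad\text{for every }y.
\end{equation}

\medskip\noindent\emph{Step 2: sound twins are within $\rho$-distance $3\epsilon$.}
Let $u\ne w$ be sound twins. By (b), some $l\notin\{u,w\}$ is within $\rho$-distance $\delta$ of $u$. Then (a) and the twin test give
\[
\kappa(u,u)-\kappa(w,u)\le\kappa(u,l)-\kappa(w,l)+\tau/2\le2\tau.
\]
Adding the same bound with $u$ and $w$ exchanged,
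\[
\int\big(W(z,Z_u)-W(z,Z_w)\big)^2\nu(dz)\le4\tau.
\]
Suppose that $|W(x',Z_u)-W(x',Z_w)|>3\epsilon$ for some $x'$. Then the integrand exceeds $\epsilon^2$ whenever $\rho(z,x')\le\epsilon$. The integral is therefore at least $\eta\epsilon^2v(\epsilon)=5\tau$, a contradiction.

\medskip\noindent\emph{Step 3: if $u$ is good and $W_u\ge2\epsilon$, its leader has priority at most $M^{-1/2}$.}
We have $W(z,Z_u)\ge\epsilon$ whenever $\rho(z,x)\le\epsilon$, so $\kappa(u,u)\ge5\tau$. Take a node $l$ as in (b). Then $c(u,l)/M\ge5\tau-\tau/2>0$. So $l$ is within graph distance $2$ of $u$ and is sound. For $l'\notin\{u,l\}$, property (a) for $u$ and $l$ gives $|c(u,l')-c(l,l')|\le3\tau M/4$. Thus $l$ is a twin of $u$, which proves the claim.

\medskip\noindent\emph{Step 4: balance.}
Let $\bar g_u$ be the expectation of $g_t(u;H)$ given the positions, ties and priorities. The strata do not depend on the behaviors. If $X$ is binomial with parameters $s-1$ and $\eta$, then $\E(1+X)^{-1}\le1/(s\eta)$. Also, the weights in a stratum $\Gamma$ sum to $|\Gamma|$ unless no member has behavior $t$. Criterion 2 therefore gives
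\begin{equation}\label{eq:gbar}
0\le\bar g_u\le1/\eta,\qquad
\Big|\sum_{u\in\Gamma}(\bar g_u-1)\Big|\le|\Gamma|(1-\eta)^{|\Gamma|}\le1/\eta.
\end{equation}

The ball of radius $8$ around a planted node has expected size at most $9(MD)^8$, so it has more than $L$ nodes with probability at most $C/M$. By \eqref{eq:gbar}, dropping the size restriction from $\gamma_t$ changes $b_t(x)$ by at most $C/M$.

Let $h(s)=s/(1-s)$, so that $W(x,y)\mu(dy)=h(W(x,y))\nu(dy)$. The Mecke equation now gives
\begin{equation}\label{eq:imb}
|b_t(x)-\deg(x)|\le\frac CM+\frac1M\Big|\E\sum_uh(W_u)(\bar g_u-1)\Big|.
\end{equation}
The function $h$ is $\eta^{-2}$-Lipschitz on $[0,1-\eta]$. Put $\psi_u=h((W_u-8\epsilon)_+)$. Then $0\le h(W_u)-\psi_u\le C\min\{W_u,\epsilon\}$. So replacing $h(W_u)$ by $\psi_u$ in \eqref{eq:imb} costs at most $C\omega(\epsilon)$.

We bound $M^{-1}\E\sum_u\psi_u(\bar g_u-1)$ one stratum at a time. Strata with no good member contribute at most $C/M$ in total, by \eqref{eq:good} and $\psi_u\le W_u/\eta$. Strata on which $\psi$ vanishes contribute nothing.

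Let $\Gamma$ be any other stratum, with leader $\ell$. It has a good member, so $\ell$ and all members of $\Gamma$ are sound. By Step 2, $|W_u-W_\ell|\le3\epsilon$ for $u\in\Gamma$. Some member has $W_u>8\epsilon$, so $W_\ell>5\epsilon$ and every member has $W_u>2\epsilon$. By Step 3, $\ell$ has priority at most $M^{-1/2}$. Writing $\psi_u=(\psi_u-\psi_\ell)+\psi_\ell$ and using \eqref{eq:gbar},
\[
\Big|\sum_{u\in\Gamma}\psi_u(\bar g_u-1)\Big|\le C\epsilon|\Gamma|+C
=C\sum_{u\in\Gamma}\min\{W_u,\epsilon\}+C.
\]
Distinct strata have distinct leaders. The expected number of nodes with priority at most $M^{-1/2}$ and $W_\ell\ge\epsilon$ is at most $M^{1/2}D/\epsilon$. Altogether,
\[
|b_t(x)-\deg(x)|\le C\big(\omega(\epsilon)+M^{-1}+M^{-1/2}\epsilon^{-1}\big).
\]
The lemma follows because $M\ge\epsilon^{-8}$. \qed

\subsubsection{Proof of Lemma~\ref{lem:var}}\label{app:var}

Write $\hat m_t$ as a sum over triples $(i,j,B)$, and plant a node $u$. A term is created or changed only if $u$ belongs to $\{i\}\cup B$ or is adjacent to it. In that case $Q=\{u,i\}\cup B$ is connected and has at most $L+2$ nodes. Each $Q$ arises from at most $2|Q|^2$ triples. Before and after planting, the term has absolute value at most $LM^{L+|Q|+N(Q)}$. Hence
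\[
|\Delta_z\hat m_t|\le M^{CL}\sum_{Q\ni u,\ |Q|\le L+2}M^{N(Q)},
\]
where the sum is over connected sets.

Square this bound. The union $Q''$ of two such sets $Q,Q'$ is connected and has at most $2L+3$ nodes. It arises from at most $4^{|Q''|}$ pairs, and $N(Q),N(Q')\le N(Q'')+|Q''|$. Lemma~\ref{lem:trees} with $\zeta=M^2$ gives
\[
\E(\Delta_z\hat m_t)^2\le M^{CL}\sum_{s\le2L+3}(eD)^se^{sDM^2}\le\exp(CLM^2).
\]
Now apply Lemma~\ref{lem:poincare} and recall that $L=M^9$. \qed

\subsubsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:lpm}}\label{app:main}

By \eqref{eq:mt}, Proposition~\ref{prop:extra} and Lemma~\ref{lem:bias}, we have $|\E\hat m_t-m_t|\le Cn(\epsilon+\omega(\epsilon))$. Lemmas~\ref{lem:var} and \ref{lem:ratio} then give the bound in the theorem. Let $\epsilon\to0$ slowly enough that $M\le(\log n)^{1/12}$. The second term of the bound is then $n^{-1/2+o(1)}$. In a polynomially regular class, $M$ is at most a constant times a power of $1/\epsilon$, so $\epsilon$ can be taken to be a negative power of $\log n$. This proves the theorem.

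For the corollary, take $n$ large enough that the cube has side at least $1$. Criterion 1 holds because $K(\|\cdot\|)$ is integrable and positive near zero. Criterion 3 holds after decreasing $\eta$. The function $K$ is uniformly continuous, so each $\rho$-ball of radius $\epsilon$ contains the part of the cube within a fixed Euclidean distance of its center. This gives $v(\epsilon)>0$. We may take $\omega(\epsilon)$ proportional to $\int_{\mathbb{R}^d}\min\{K(\|z\|),\epsilon\}\,dz$, which tends to zero by dominated convergence. Under the additional assumptions, $v(\epsilon)$ and $\omega(\epsilon)$ can be taken proportional to $\epsilon^d$ and $\epsilon^{1-d/q}$. \qed

\subsubsection{Proof of Corollary~\ref{cor:dose}}\label{app:dose}

Fix $k\ge1$ and $t_1,\dots,t_k\in\{0,1\}$, of which exactly $s$ equal $1$. Assign each node independently and uniformly to one of $k$ slices. This is equivalent to cutting the auxiliary interval into $k$ equal parts.

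Define $\hat g^{(l)}_{ij}$ by \eqref{eq:ghat} with $t=t_l$ and two changes. Restrict $V_i$ to slice $l$, and replace $M$ by $kM$ in the two extrapolation factors. Keep $L$ and $g_t$ as they are. The slice has intensity $\nu_x/k$, so \eqref{eq:series} shows that $\hat g^{(l)}_{ij}$ has mean $\gamma_{t_l}(x,y)$. Put
\[
\hat\chi_{k,s}=\frac1{n\,k!}\sum_i\sum_{(j_1,\dots,j_k)}Y_i\prod_{l=1}^k\hat g^{(l)}_{ij_l},
\]
where $i$ ranges over nodes of degree $k$ and $(j_1,\dots,j_k)$ over orderings of its neighbors. For $k=0$, use the same formula with an empty product.

For planted $i,j_1,\dots,j_k$, the $k$ weights involve disjoint sets of nodes. They are independent of each other, of $(T_i,U_i)$, and of the event that $i$ has no other neighbor. Let $\bar f(x)$ be the mean of $f(x,T_i,U_i,k-s,s)$ given $Z_i=x$. Then
\[
\E\hat\chi_{k,s}=\frac1{n\,k!}\int\bar f(x)\,e^{-\deg(x)}\prod_{l=1}^kb_{t_l}(x)\,\mu(dx).
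\]
The quantity $\chi_{k,s}$ is the same expression with each $b_{t_l}$ replaced by $\deg$. By Lemma~\ref{lem:bias}, the bias is $O(\epsilon+\omega(\epsilon))$ for fixed $k$.

The argument of \S\ref{app:var} applies with connected sets of size at most $kL+2$ and $\zeta=(kM)^2$, since the boundary counts come from disjoint slices. It gives $\Var\hat\chi_{k,s}=O(1/n)$ for fixed $k\ge1$ and $\epsilon$, uniformly over the class. For $k=0$ the same bound is immediate from Lemma~\ref{lem:poincare}. Letting $\epsilon\to0$ slowly proves the first claim. The second follows because
\[
\sum_{k>k_0}|\chi_{k,k}-\chi_{k,0}|\le\PP(\mathrm{Poisson}(D)>k_0),
\]
which tends to zero as $k_0\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:graphon}}\label{app:graphon}

\emph{Approximation.} Work in $L^2(S\times\{0,1\})$ with the measure $\pi_s(z)\mu(dz)$ at $(z,s)$. Let $\mathsf W$ be the integral operator with kernel $W$. Its norm is at most $D$ by the Schur test. Let $\mathsf P$ be multiplication by $\I\{s=t\}$, and put $\mathsf G=\mathsf W\mathsf P$.

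The function $g_*(z,s)=\I\{s=t\}/\pi_t(z)$ satisfies $\mathsf Gg_*=\deg$ and $\|g_*\|^2\le n/\eta$. By \eqref{eq:cheb}, $|sR(s^2)|\le D/(2k+1)$ for real $|s|\le D$. The spectral theorem gives
\begin{equation}\label{eq:approx}
\Big\|\deg-\sum_{l=1}^kc_l(\mathsf G\mathsf G^*)^l\deg\Big\|
=\|R(\mathsf G\mathsf G^*)\mathsf Gg_*\|\le\frac{D\sqrt{n/\eta}}{2k+1}.
\end{equation}
The Chebyshev recurrence also gives $\sum_l|c_l|D^{2l}\le3^{2k+1}$.

\medskip\noindent\emph{Bias.} The function $(\mathsf G\mathsf G^*)^l\deg=(\mathsf W\mathsf P\mathsf W)^l\mathsf W1$ is the expected number of paths in $\mathcal P^t_l$ starting from a planted node. For a planted path, the probability that one of $u_2,\dots,u_{2l+1}$ is adjacent to $u_0$ is at most $2kw$. If none is, then $Y_{u_0}$ has conditional mean $F_t(Z_{u_0})$. Hence
\[
\Big|\E\sum_{\mathcal P^t_l}Y_{u_0}-\langle F_t,(\mathsf G\mathsf G^*)^l\deg\rangle\Big|\le2kw\,nD^{2l+1}.
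\]
Since $m_t=\langle F_t,\deg\rangle$ and $\|F_t\|\le\sqrt n$, \eqref{eq:approx} yields $|\E\tilde m_t-m_t|\le n(C/k+C^kw)$.

\medskip\noindent\emph{Variance.} Planting a node $u$ affects only terms whose path contains $u$ or starts at a neighbor of $u$. So $|\Delta_z\tilde m_t|\le C^kP_u$, where $P_u$ counts the self-avoiding paths that contain $u$ and have at most $2k+3$ nodes.

Fix a spanning tree of a connected set $Q$. A self-avoiding path in $Q$ is determined by its endpoints and its non-tree edges. Indeed, the symmetric difference of two paths with the same such data is a subgraph of the tree with all degrees even, and so is empty. Thus $Q$ contains at most $|Q|^22^{\mathrm{ex}(Q)}$ paths. Grouping pairs of paths by their union and applying Lemma~\ref{lem:trees},
\[
\E P_u^2\le\sum_{s\le4k+5}s^4(eD)^s(1+3w)^{s^2}\le C^k.
\]
The last step uses that $wk^2$ is bounded when $c\le1$. Lemma~\ref{lem:poincare} gives $\Var\tilde m_t\le C^kn$.

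By Lemma~\ref{lem:ratio}, $\E|\tilde\theta-\theta|\le C/k+C^k(w+n^{-1/2})$. Criterion 1 implies $wn^2\ge n/D$, so $n^{-1/2}\le(Dw)^{1/2}$. For small $c$, the second term is therefore $O(w^{1/4})$. \qed

\subsection{Negative Learnability Results}

\subsubsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $k=\lceil2\log n/\log\log n\rceil$. Divide $S$ into $n/2$ blocks of measure $2$, with no ties between blocks. Each block has four parts of equal measure, indexed by a role (ego or alter) and a sign $\xi=\pm1$. Ties join only egos to alters, and alters have outcome $0$. Unless stated otherwise, ego--alter ties, all behaviors and ego outcomes are fair coin flips. There are three kinds of block, with all parameters in $[-1,1]$.
\begin{enumerate}
\item \emph{Homophily}, with parameter $\lambda$. The link probability is $1/2+\lambda\xi\xi'/4$. Alters have $\pi_1=1/2+\xi/4$, and egos have $Y=(1+\xi)/2$.
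\item \emph{Influence}, with parameter $\beta$. An ego's outcome is Bernoulli with mean $(1+\beta[N^1-N^0]_k/k)/2$, where $[\cdot]_k$ truncates to $[-k,k]$.
\item \emph{Shared environment}, with parameters $\alpha,\alpha'$. An ego's outcome is Bernoulli with mean $(1+\alpha)/2$, and alters have $\pi_1=1/2+\alpha'/4$.
\end{enumerate}
Every choice of blocks gives a model in the stated class, with $\deg\equiv1/2$. So $\theta$ is the average of the blocks' own peer effects $\vartheta$. We have $\vartheta=0$ for kinds 1 and 3. For kind 2, $\vartheta=\beta q/(2k)$, where
\[
q=\tfrac12\,\E\big([N^1-N^0+1]_k-[N^1-N^0-1]_k\big)\ge e^{-1/2}.
\]

Reveal every node's block and role, which can only help the statistician. The numbers of egos and alters have the same law in every block. For egos $i$ and alters $j$, write $y_i=2Y_i-1$, $t_j=2T_j-1$ and $a_{ij}=2A_{ij}-1$. In a block with at most $k$ nodes, the likelihoods relative to fair coins are
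\begin{align*}
L_1(\lambda)&=\E_\xi\Big[\prod_j(1+\xi_jt_j/2)\prod_{i,j}(1+\lambda y_i\xi_ja_{ij}/2)\Big],\\
L_2(\beta)&=\prod_i\Big(1+\frac{\beta}{k}\,y_i\sum_jA_{ij}t_j\Big),\\
L_3(\alpha,\alpha')&=\prod_i(1+\alpha y_i)\prod_j(1+\alpha't_j/2),
\end{align*}
where $\E_\xi$ averages over the alters' signs. The polynomial $L_1$ has degree at most $k^2$, while $L_2$ and $L_3$ have degree at most $k$ in each variable. Differentiating at zero,
\begin{equation}\label{eq:cancel}
4L_1'(0)-2kL_2'(0)+2\,\partial_\alpha\partial_{\alpha'}L_3(0,0)
=\sum_{i,j}y_it_j(a_{ij}-2A_{ij}+1)=0.
\end{equation}

Bernstein's inequality states that $|p'(0)|\le m\max_{[-1,1]}|p|$ for polynomials $p$ of degree at most $m$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma_m$ on $[-1,1]$, of total variation at most $m$, with $\int p\,d\sigma_m=p'(0)$ for all such $p$. Let $\sigma$ be the signed measure on blocks that equals $4\sigma_{k^2}$ on kind 1, $-2k\sigma_k$ on kind 2, and $2\sigma_k\otimes\sigma_k$ on kind 3. It has total mass $0$ and total variation at most $8k^2$, and $\int\vartheta\,d\sigma=-q$.

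Normalize the positive and negative parts of $\sigma$ to obtain two priors. Their means of $\vartheta$ differ by at least $q/(4k^2)\ge1/(8k^2)$. By \eqref{eq:cancel}, they assign the same probability to every block configuration with at most $k$ nodes.

Draw the blocks independently from one prior or the other. The total variation distance between the two laws of the data is at most $(n/2)\PP(\mathrm{Poisson}(2)>k)=o(1)$. Under either prior, the expected distance of $\theta$ from its mean is at most $(2/n)^{1/2}$. So the two Bayes risks of any estimator sum to at least $(1-o(1))/(8k^2)-2(2/n)^{1/2}$. \qed

\subsubsection{Proof of Proposition~\ref{prop:clique}}\label{app:clique}

For integer $n$, divide $S$ into $n$ blocks of measure $1$. Put $W=1$ within blocks and $W=0$ between them. Independently in each block, let $\pi_1$ be the constant $1/4$ or $3/4$, with equal probabilities. Fix $p\in\{1/4,3/4\}$. Let $Y_i=1$ if $T_i=1$, $(N^0_i,N^1_i)=(1,0)$ and the block of $i$ has $\pi_1=p$. Otherwise let $Y_i=0$.

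All outcomes vanish except in blocks that contain exactly two nodes, with different behaviors. The product $\pi_0\pi_1$ is the same for both values of $\pi_1$. So, given the network and the behaviors, the values of $\pi_1$ in those blocks are still independent fair choices. Hence the law of the data does not depend on $p$.

However, $F_1=0$ and $F_0=e^{-1}p\,\I\{\pi_1=p\}$, so $\theta\to-p/(2e)$ in probability. The two limits differ by $1/(4e)$. Every estimator therefore has worst-case error at least $1/(8e)-o(1)$. \qed

\end{document}
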